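\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[round,authoryear]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{example}{Example}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent{\bf Proof:\/}}{\hfill$\blacksquare$\par\medskip}

\title{{\bf Participation Constraints in Job Matching:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bikhchandani and Mishra (2026) determine when the VCG mechanism respects the participation constraints of firms in the job-matching problem. Individual rationality is equivalent to a weak substitutes condition on firm utilities, and strong individual rationality is equivalent to submodularity. We derive both theorems in a few lines from one observation: a worker's VCG salary is at most her marginal product at her own firm, and for any firm and any set of workers these bounds can be attained simultaneously. We also settle the role of ties. The first theorem holds for each tie-breaking rule separately. The second must be read as a statement about all rules together, and we identify the utilities for which at least one rule is strongly individually rational.
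\end{abstract}

\section{Introduction}

In the job-matching model of \cite{KC82}, firms hire sets of workers and pay them salaries, and no worker holds more than one job. Suppose that the utilities of firms are publicly known, but that only a worker knows her disutility from each job. The VCG mechanism elicits these disutilities and matches efficiently. The salaries it prescribes, however, may be more than a firm is willing to pay. A small example shows how high they can go.

\begin{example}\label{ex:one}
{\rm A single firm obtains utility $a\ge0$ from either of two workers and $b>a$ from the pair. Their disutilities are $d_1,d_2\ge 0$. When both are hired, the VCG salary of worker~$i$ is $b-d_j-\max\{a-d_j,0\}$, where $j$ is the other worker. This is at most her marginal product $b-a$, and both salaries reach that level at $d_1=d_2=0$. The lowest payoff the firm can get from hiring the pair is therefore $2a-b$.}\hfill$\square$
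\end{example}

\cite{BM26}, henceforth BM, prove two theorems about such markets. The VCG mechanism is individually rational (IR) exactly when firm utilities satisfy weak substitutes. It is strongly individually rational (SIR), meaning that in addition no firm gains by dismissing some of its workers, exactly when firm utilities are submodular. Their proof attaches to each firm an indirect surplus function and a family of sets of workers, both depending on the type profile, and shows that substitutability passes from the firm's utility to that function on that family.

We show that this construction can be dispensed with, because the pattern in Example~\ref{ex:one} is general. Salaries are bounded by marginal products computed from the firm's own utility function, and the bound is attained. Worker types and rival firms do not appear in the bound. Each theorem thus reduces to asking whether one firm is content to pay all its workers their marginal products.

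BM do not specify how ties between efficient matchings are broken. This is harmless for IR, and we prove that theorem for each tie-breaking rule. For SIR, we prove that submodularity is equivalent to SIR under {\sl all} rules. The quantifier cannot be dropped: with one suitably chosen rule, the mechanism can be SIR without submodularity (Example~\ref{ex:ties}).

The ingredients have precedents. The salary bound comes from the familiar step of deleting one agent from an efficient allocation, and it is implicit in BM's proof of their first theorem. Our type profile for necessity is a simplification of theirs, and the idea of dismissing two workers at that profile is also theirs. For a single submodular buyer, \citet[Proposition~4.1]{DKMPVZ24} had shown that VCG payments leave the buyer a non-negative surplus. In auctions with an endowment effect, \cite{BDO18} price items at their marginal values and show that a submodular owner then has no wish to discard any. That submodularity can be checked two elements at a time is classical \citep{NWF78}. None of these results is assumed below.

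Section~\ref{se:mdl} sets up the model, and Section~\ref{se:vcg} establishes the salary bound. The two theorems are proved in Section~\ref{se:ir}. Section~\ref{se:di}, which is not needed for their proofs, examines tie-breaking and compares our argument with the original.

\section{The model}\label{se:mdl}

There are finite sets $F$ of firms and $W$ of workers, with $|F|=m$. Firm $f$ has a weakly increasing utility function $u_f:2^W\to\Re$ with $u_f(\emptyset)=0$. Worker $w$ incurs disutility $u_w(f)$ at firm $f$ and $u_w(\emptyset)=0$ if unemployed. Her type $(u_w(f))_{f\in F}$ lies in a set ${\cal D}\subseteq\Re^m_+$.

\medskip\noindent
{\sc Domain Assumption:} $[0,\overline u]^m\subseteq{\cal D}$, where $\overline u=\max_f u_f(W)$.\footnote{BM also take $\cal D$ to be convex, so that efficiency and strategy-proofness single out VCG schemes \citep{H79}. The two theorems concern the VCG mechanism itself and do not need convexity.}

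\medskip
A {\bf matching} $\mu$ gives each worker $w$ an employer $\mu(w)\in F\cup\{\emptyset\}$, and $\mu(f)$ is the set of workers employed by $f$. At a given type profile, the {\bf surplus} of $\mu$ is
\begin{align*}
\sum_{f\in F}\Big[u_f(\mu(f))-\sum_{w\in\mu(f)}u_w(f)\Big].
\end{align*}
We call the term in brackets the {\bf contribution} of $f$. For $T\subseteq W$, let $V(T)$ be the largest surplus of a matching that employs only workers in $T$. A matching is {\bf efficient} if its surplus is $V(W)$.\footnote{In computing surplus, BM let each firm use the best subset of its workers, and they then restrict attention to efficient matchings in which the whole set is a best subset. Removing workers from a matching yields another matching, so their definitions give the same $V$ and the same efficient matchings as ours.} The type profile is suppressed in the notation.

For $h:2^W\to\Re$ and $w\in S\subseteq W$, the {\bf marginal product} of $w$ is
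\begin{align*}
\partial_w[h(S)]:=h(S)-h(S\setminus w).
\end{align*}

\section{The VCG Mechanism}\label{se:vcg}

An {\bf outcome} $(\mu,p)$ consists of a matching and a salary $p(w)\ge0$ for each worker, with $p(w)=0$ if $w$ is unemployed. The payoff of $w$ is $p(w)-u_w(\mu(w))$. If firm $f$ retains the workers $T\subseteq\mu(f)$, its payoff is
\begin{align*}
\pi_f(T):=u_f(T)-\sum_{w\in T}p(w).
\end{align*}
The outcome is {\bf individually rational (IR)} if every worker's payoff is non-negative and $\pi_f(\mu(f))\ge0$ for every $f$. It is {\bf strongly individually rational (SIR)} if, in addition, $\pi_f(\mu(f))\ge\pi_f(T)$ for every $f$ and $T\subseteq\mu(f)$. A mechanism selects an outcome at each type profile, and it is IR or SIR if all these outcomes are.

A {\bf VCG outcome} is an efficient matching $\mu$ together with the salaries
\begin{align}\label{eq:vcg}
p(w)=V(W)-V(W\setminus w)+u_w(\mu(w)).
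\end{align}
If $w$ is unemployed, then $V(W\setminus w)=V(W)$ and her salary is indeed zero. Every worker's payoff is $\partial_w[V(W)]\ge0$, so only the constraints of firms are at issue. A {\bf tie-breaking rule} is any choice of an efficient matching at each type profile. Given such a rule, the {\bf VCG mechanism} selects the corresponding VCG outcome.

Both theorems rest on the following lemma.

\begin{lemma}\label{lm:bound}
\begin{enumerate}
\item[(i)] In every VCG outcome, $p(w)\le\partial_w[u_f(\mu(f))]$ for all $f\in F$ and $w\in\mu(f)$.
\item[(ii)] Fix $f\in F$ and $S\subseteq W$. Let $u_w(f)=0$ for $w\in S$, and let every other worker--firm pair have disutility $\overline u$. At this profile,
\begin{align}\label{eq:V}
V(T)=u_f(S\cap T)\qquad\forall~T\subseteq W,
\end{align}
and there is a VCG outcome with $\mu(f)=S$ and $p(w)=\partial_w[u_f(S)]$ for all $w\in S$.
\end{enumerate}
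\end{lemma}

\begin{proof}
(i) Removing $w$ from $\mu$ leaves a matching that employs only workers in $W\setminus w$. Hence
\begin{align*}
V(W\setminus w)\ge V(W)-\partial_w[u_f(\mu(f))]+u_w(f),
\end{align*}
which by (\ref{eq:vcg}) is the claim.

(ii) A firm that employs someone at disutility $\overline u$ contributes at most zero. So only $f$ can make a positive contribution, and only by employing a subset of $S$. As $u_f$ is weakly increasing, $V(T)\le u_f(S\cap T)$. Assigning $S\cap T$ to $f$ and employing nobody else attains this bound, which proves (\ref{eq:V}). For $T=W$ this matching is efficient, and (\ref{eq:vcg}) gives the stated salaries.
\end{proof}

\section{Participation Constraints for Firms}\label{se:ir}

The utility function $u_f$ satisfies {\bf weak substitutes} if
\begin{align*}
u_f(S)\ge\sum_{w\in S}\partial_w[u_f(S)]\qquad\forall~S\subseteq W.
\end{align*}

\begin{theorem}[BM]\label{th:ir}
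Fix any tie-breaking rule. The resulting VCG mechanism is IR if and only if every $u_f$ satisfies weak substitutes.
\end{theorem}

\begin{proof}
{\sc Sufficiency.} By Lemma~\ref{lm:bound}(i) and weak substitutes, for each firm $f$,
\begin{align*}
\sum_{w\in\mu(f)}p(w)\le\sum_{w\in\mu(f)}\partial_w[u_f(\mu(f))]\le u_f(\mu(f)).
\end{align*}

\noindent
{\sc Necessity.} Fix $f$ and $S$, and take the profile in Lemma~\ref{lm:bound}(ii). Whichever efficient matching is selected, the payoffs of all agents add up to $V(W)$. By (\ref{eq:V}), the firms together receive
\begin{align*}
V(W)-\sum_{w\in W}\partial_w[V(W)]=u_f(S)-\sum_{w\in S}\partial_w[u_f(S)],
\end{align*}
and IR makes this non-negative.
\end{proof}

The utility function $u_f$ is {\bf submodular} if
\begin{align}\label{eq:subm}
\partial_w[u_f(T)]\ge\partial_w[u_f(S)]\qquad\text{whenever } w\in T\subseteq S\subseteq W.
\end{align}

\begin{theorem}[BM]\label{th:sir}
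The VCG mechanism is SIR under all tie-breaking rules, that is, every VCG outcome is SIR, if and only if every $u_f$ is submodular.
\end{theorem}

\begin{proof}
{\sc Sufficiency.} For $w\in T\subseteq\mu(f)$, Lemma~\ref{lm:bound}(i) and submodularity give
\begin{align*}
p(w)\le\partial_w[u_f(\mu(f))]\le\partial_w[u_f(T)],
\end{align*}
so $\pi_f(T)\ge\pi_f(T\setminus w)$. Hence $\pi_f(\mu(f))\ge\pi_f(T)\ge\pi_f(\emptyset)=0$ for all $T\subseteq\mu(f)$.

\medskip\noindent
{\sc Necessity.} Fix $f$, $S$ and distinct $w,w'\in S$, and take the outcome in Lemma~\ref{lm:bound}(ii). Worker $w'$ is paid exactly her marginal product, so dismissing her leaves the payoff of $f$ unchanged. By SIR, dismissing $w$ as well cannot raise it. Therefore
\begin{align}\label{eq:local}
\partial_w[u_f(S\setminus w')]\ge p(w)=\partial_w[u_f(S)].
\end{align}
Thus, in any set, removing a co-worker never lowers the marginal product of $w$. Removing the members of $S\setminus T$ one at a time gives (\ref{eq:subm}).
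\end{proof}

\section{Discussion}\label{se:di}

\subsection{Tie-breaking}

In proving necessity, BM state that at their type profile {\sl every} efficient matching assigns the chosen set of workers to the chosen firm. This can fail when a member of the set has zero marginal product. Our proof of Theorem~\ref{th:ir} avoids the difficulty by adding up the payoffs of firms. In Theorem~\ref{th:sir}, ties affect the truth of the statement.

\begin{example}\label{ex:ties} {\sc SIR under one tie-breaking rule does not imply submodularity.}\\
{\rm There is one firm, and $W=\{w_1,w_2,w_3\}$. Let $u_f(S)=2$ if $S\supseteq\{w_1,w_2\}$, and $u_f(S)=1$ for every other nonempty $S$. This function is not submodular, since
\begin{align*}
\partial_{w_1}[u_f(\{w_1,w_3\})]=0<1=\partial_{w_1}[u_f(W)].
\end{align*}
At zero disutilities, hiring all three workers at salaries $(1,1,0)$ is a VCG outcome. It is not SIR, as the firm raises its payoff from $0$ to $1$ by retaining only $w_3$.

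However, $w_3$ adds nothing to $\{w_1,w_2\}$ and her disutility is non-negative. Whenever it is efficient to hire $W$, it is also efficient to hire $\{w_1,w_2\}$. So there is a tie-breaking rule that never hires more than two workers. Inequality (\ref{eq:subm}) holds whenever $|S|\le2$, and the sufficiency part of Theorem~\ref{th:sir} uses it only for $S=\mu(f)$. Under this rule, the VCG mechanism is SIR.}\hfill$\square$
\end{example}

Workers with zero marginal product are the only source of such examples. Call $S$ {\bf lean} for $f$ if $\partial_w[u_f(S)]>0$ for all $w\in S$. The next result is proved in the Appendix.

\begin{proposition}\label{pr:ties}
The VCG mechanism is SIR under some tie-breaking rule if and only if, for every $f$, inequality (\ref{eq:subm}) holds whenever $S$ is lean for $f$.
\end{proposition}

If firm utilities are strictly increasing, all sets are lean. In that case the equivalence in Theorem~\ref{th:sir} holds for each tie-breaking rule separately.

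\subsection{Relationship to the original proof}

BM work with the indirect surplus $V_f(S)=\max_{T\subseteq S}[u_f(T)-\sum_{w\in T}u_w(f)]$ and with the family ${\cal S}^f$ of sets $S$ for which $T=S$ is a maximizer. Their argument goes through five intermediate results:
\begin{enumerate}
\item a comparison of the marginal products of $V$ and $V_f$ (their Lemma~1);
\item $V_f$ inherits weak substitutes on ${\cal S}^f$;
\item on a downward closed family, submodularity is equivalent to a strong substitutes condition (their Lemma~2);
\item ${\cal S}^f$ is downward closed when $u_f$ is submodular (their Lemma~3);
\item $V_f$ inherits submodularity on ${\cal S}^f$.
\end{enumerate}

The first of these bounds a worker's {\sl payoff} by a marginal product of $V_f$. Lemma~\ref{lm:bound}(i) instead bounds her {\sl salary} by a marginal product of $u_f$. The hypotheses of the theorems apply to that bound as they stand, so $V_f$, ${\cal S}^f$ and items 2, 4 and 5 disappear. Dismissing workers one at a time makes the strong substitutes condition unnecessary, and all that remains of item 3 is the last sentence of the proof of Theorem~\ref{th:sir}.

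For necessity, BM give workers outside $S$ zero disutility at the other firms, and must keep track of how those firms are matched with and without each worker. Raising these disutilities to $\overline u$ shuts down the rest of the market. The single formula (\ref{eq:V}) then serves both theorems.

\appendix

\section{Omitted proof}

\noindent{\bf Proof of Proposition~\ref{pr:ties}:}
{\sc Sufficiency.} At each profile, select an efficient matching $\mu$ that employs as few workers as possible. Each $\mu(f)$ is lean for $f$, because a worker with zero marginal product could be removed without lowering the surplus. So (\ref{eq:subm}) holds for $S=\mu(f)$, and the sufficiency argument of Theorem~\ref{th:sir} applies.

\medskip\noindent
{\sc Necessity.} Suppose that the mechanism is SIR under some rule. Let $S$ be nonempty and lean for $f$, and let $(\mu,p)$ be the outcome selected at the profile in Lemma~\ref{lm:bound}(ii). Its surplus is $u_f(S)>0$. Only $f$ can make a positive contribution, and only by employing a subset of $S$. Hence $\mu(f)\subseteq S$ and $u_f(\mu(f))\ge u_f(S)$. As $S$ is lean and $u_f$ is weakly increasing, every proper subset of $S$ has utility below $u_f(S)$. Thus $\mu(f)=S$, and (\ref{eq:vcg}) and (\ref{eq:V}) give $p(w)=\partial_w[u_f(S)]$ for all $w\in S$.

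As in Theorem~\ref{th:sir}, SIR now yields (\ref{eq:local}) for all distinct $w,w'\in S$. That inequality also shows that $S\setminus w'$ is lean. We may therefore remove the members of $S\setminus T$ one at a time, applying (\ref{eq:local}) to a lean set at each step, to obtain (\ref{eq:subm}).
\hfill$\blacksquare$

\end{document}
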